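# Mapping class groups of highly connected $8k$-manifolds and the double cover of the intersection lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The manifolds of dimension 8 and 16 which are like projective planes are the rank one members of the class of closed $(n-1)$-connected $2n$-manifolds, $n\ge 3$, with odd intersection form. We determine the mapping class group of every manifold in this class, including all extensions. The answer is given by automorphisms of the canonical double cover of the intersection lattice. This extends a theorem of Su and Wang from rank one to all ranks, and corrects it in dimension 16. For even intersection forms, in every dimension divisible by 8, we determine the mapping class group modulo diffeomorphisms supported in a disc.

## 1. Introduction

Manifolds are smooth, compact and oriented, and diffeomorphisms preserve orientation. Throughout, $n$ is a positive multiple of 4, and $M$ is a closed $(n-1)$-connected $2n$-manifold whose intersection lattice $\Lambda=H^n(M;\mathbb Z)$ has rank $g\ge1$.

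The stable normal bundle defines a class $\chi\in\operatorname{Hom}(\pi_nM,\pi_nBO)=\Lambda$. We call $\chi$ *even* if $\chi\in2\Lambda$, and *odd* otherwise. The intersection form is odd if and only if $n\in\{4,8\}$ and $\chi$ is odd. For $n=4$ we have $p_1=\pm2\chi$, and for $n=8$ we have $p_2=\pm6\chi$. The manifolds like projective planes are those with $g=1$.

Let $\Gamma(M)=\pi_0\mathrm{Diff}(M)$, and let $\Gamma(M,D)$ be the mapping class group relative to a disc $D=D^{2n}\subset M$. Then $\Gamma(M)=\Gamma(M,D)/\langle\tau\rangle$, where $\tau$ is the Dehn twist along $\partial D$. Diffeomorphisms supported in a second disc are called *local*. They form the image of a central homomorphism $\Theta_{2n+1}\to\Gamma(M,D)$ from the group of homotopy spheres.

### Previous results

For $\chi=0$, Kreck [K1] described $\Gamma(M,D)$ up to two extension problems. For $W_g=\#^g(S^m\times S^m)$ with $m$ odd, the corresponding problems were solved by Krannich [Kra], following work of Crowley [Cr] and Galatius–Randal-Williams [GRW]. For $m$ even, [GRW] and [Kra] compute the abelianisation but leave the extensions open.

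For general $\chi$, Wall [W1, W2] studied diffeomorphisms of the punctured manifold, and Senger and Zhang [SZ] computed the inertia group of $M$. See Nagy [Na] for the general problem of realising isometries by diffeomorphisms.

For odd intersection forms, the best computation known to me is that of Su and Wang [SW], for $g=1$. They obtain $\Gamma(M)\cong\mathbb Z/2$ for $n=4$, and state $\Gamma(M)\cong(\mathbb Z/2)^3$ for $n=8$.

### New results

A central extension of a free abelian group by $\mathbb Z/2$ is determined up to isomorphism by its commutators. Let
$$1\to\{1,z\}\to\hat\Lambda\to\Lambda\to0$$
be the one with
$$[\hat x,\hat y]=z^{\,x\cdot y+(x\cdot x)(y\cdot y)} .$$
This group is familiar from lattice vertex superalgebras [Ka].

Let $O(\Lambda,\chi)$ be the group of isometries fixing $\chi$. Let $O(\hat\Lambda,\chi)$ be the group of automorphisms of $\hat\Lambda$ covering such isometries. There is an exact sequence
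$$0\to\operatorname{Hom}(\Lambda,\mathbb Z/2)\to O(\hat\Lambda,\chi)\to O(\Lambda,\chi)\to1 .$$
Write $w$ for the central element $\hat x\mapsto z^{x\cdot x}\hat x$. Put $L_4=\mathbb Z/2$ and $L_8=(\mathbb Z/2)^2$.

**Theorem A.** *Suppose the intersection form of $M$ is odd. There is a nonzero element $\mu\in L_n$, independent of $M$, and an isomorphism*
$$\Gamma(M,D)\cong L_n\times O(\hat\Lambda,\chi)$$
*which takes the local diffeomorphisms onto $L_n$ and takes $\tau$ to $(\hat A(M)\mu,\,w)$. Hence*
$$\Gamma(M)\cong\bigl(L_n\times O(\hat\Lambda,\chi)\bigr)\big/\bigl\langle(\hat A(M)\mu,\,w)\bigr\rangle .$$

In particular, the subgroup of $\Gamma(M)$ acting trivially on homology is $(\mathbb Z/2)^g$ for $n=4$ and $(\mathbb Z/2)^{g+1}$ for $n=8$.

**Corollary 1.** *If $g=1$, then $\Gamma(M)\cong L_n$. For every $g$, with $\Delta\subset(\mathbb Z/2)^g$ the diagonal,*
$$\Gamma(\#^g\mathbb HP^2)\cong\mathbb Z/2\times\bigl((\mathbb Z/2)^g/\Delta\rtimes S_g\bigr),\qquad \Gamma(\#^g\mathbb OP^2)\cong(\mathbb Z/2)^2\times\bigl((\mathbb Z/2)^g/\Delta\rtimes S_g\bigr).$$

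Thus $\Gamma(\mathbb OP^2)$ has order 4, not 8. Section 8 locates the error in [SW].

The second theorem covers all remaining $M$. If $n>8$, put $G=O(\hat\Lambda,\chi)$. If $n\in\{4,8\}$ and the form is even, let $G\subset O(\hat\Lambda,\chi)$ be the subgroup fixing each lift of $\chi/2$. It is the whole group if $4\mid\chi$, and has index two otherwise.

**Theorem B.** *Suppose the intersection form of $M$ is even. There is an isomorphism over $O(\Lambda,\chi)$*
$$\Gamma(M,D)/\Theta_{2n+1}\cong\begin{cases}G& n\equiv4 \pmod 8,\\ H^n(M;\mathbb Z/2)\rtimes G& n\equiv0\pmod 8,\ \chi\text{ even},\\ \mathbb Z/2\times G& n\equiv 0\pmod 8,\ \chi\text{ odd}.\end{cases}$$
*In the first two cases $\tau$ is local, so this group is also $\Gamma(M)/\Theta_{2n+1}$.*

For $\chi=0$ this solves one of Kreck's two extension problems.

**Corollary 2.** *For $4\mid n$ and $k\ge3$, the surjection $\Gamma(\#^k(S^n\times S^n))/\Theta_{2n+1}\to O_{k,k}(\mathbb Z)$ does not split.*

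For even forms I do not determine the subgroup of local diffeomorphisms or the central extension by it.

The main new step is a homotopy-theoretic action of $\Gamma(M,D)$ on $\hat\Lambda$, built from the secondary operation of Brown and Peterson [BP]. The treatment of mapping tori follows [K1], and the use of tangential structures to produce a semidirect product follows [Kra]. The 2-local comparison of bordism groups comes from Kramer and Stolz [KS]. The idea of killing the Kervaire sphere with the Brown–Peterson invariant comes from [SW].

## 2. Results quoted from the literature

Write $H=H_n(M)$ and $N=M\setminus\operatorname{int}D$. Choose a basis $e_1,\dots,e_g$ of $H$, with dual basis $x_1,\dots,x_g$ of $\Lambda$, such that
$$\chi=d\,x_1,\qquad d\ge0 .$$
Let $\Omega^{\langle n\rangle}_*$ be the bordism ring of the $(n-1)$-connected cover $BO\langle n\rangle$. We write $\eta$ both for the Hopf map and for the nonbounding spin circle. For $n=4,8$, let $\mathbf P$ be $\mathbb HP^2$, $\mathbb OP^2$ respectively.

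**(F1)** [W1, W2] Every element of $O(\Lambda,\chi)$ is induced by a diffeomorphism of $N$.

**(F2)** [Ha], [W2, I, Theorem 1] Let $Y$ be an $(n-1)$-connected $(2n+1)$-manifold. Every $u\in\pi_{n+1}Y$ is represented by an embedded sphere, whose normal bundle $\alpha(u)\in\pi_nSO(n)$ depends only on $u$. Composing $v\in\pi_{n+1}Y$ with the collapse onto the Thom space of this bundle defines a symmetric bilinear pairing $\lambda(u,v)\in\pi_{n+1}S^n=\mathbb Z/2$. One has
$$\alpha(u+v)=\alpha(u)+\alpha(v)+\partial\lambda(u,v),$$
where $\partial$ is the boundary map of $SO(n)\to SO(n+1)\to S^n$.

By its definition, $\lambda$ vanishes on disjoint spheres, and $\lambda(u,e\eta)=(u\cdot e)\eta$ for $e\in\pi_nY$.

The kernel of $\pi_nSO(n)\to\pi_nSO(n+1)$ is generated by $\partial\eta$, and the kernel of $\pi_nSO(n+1)\to\pi_nSO$ is $\{0,TS^{n+1}\}$. So at most four elements of $\pi_nSO(n)$ are stably trivial. Fix one of them, $\beta_0$, with $\beta_0\oplus\mathbb R\cong TS^{n+1}$. The map $\pi_nSO(n)\to\pi_nSO$ is onto.

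**(F3)** [K2, Corollary 1, Theorems B and 4] Let $B\to BO$ be a fibration with $B$ simply connected and of finite type. Any $B$-manifold of dimension $2n+2$ is bordant rel boundary to one whose map to $B$ is $(n+1)$-connected. Consider a $B$-bordism between closed $2n$-manifolds with equal Euler characteristics whose maps to $B$ are $(n+1)$-connected. It is bordant rel boundary to an $h$-cobordism, because the obstruction lies in $L_{2n+1}(\mathbb Z)=0$.

**(F4)** [SZ, §1] The inertia group $I(M)=\{\Sigma\in\Theta_{2n}:M\#\Sigma\cong M\}$ is zero unless $n\in\{4,8\}$ and $4\nmid\chi$. In that case it is $\Theta_{2n}\cong\mathbb Z/2$. The cases $n=4,8$ are credited there to Crowley–Nagy and Crowley–Olbermann.

**(F5)** The group $\bar\Omega=\operatorname{coker}(\Theta_{2n+1}\to\Omega^{\langle n\rangle}_{2n+1})$ is $(\mathbb Z/2)^2$ if $8\mid n$ and $n>8$, and is $\mathbb Z/2$ otherwise.

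Indeed, $\bar\Omega$ is the kernel of the boundary map $A^{\langle n\rangle}_{2n+1}\to\Theta_{2n}$ on the bordism group of almost closed $(n-1)$-connected manifolds. By work of Wall, Frank and Stolz, $A^{\langle n\rangle}_{2n+1}$ is $(\mathbb Z/2)^2$ if $n=4$ or $8\mid n$, and is $\mathbb Z/2$ otherwise. The boundary map has image $\mathbb Z/2$ for $n=4,8$ and is zero otherwise. See [W3], [St] and [SZ, §§1–2].

**(F6)** For $n=4,8$, one has $\Omega^{\langle n\rangle}_{2n}\cong\mathbb Z^2$, the group $\Theta_{2n+1}$ is a 2-group, and its image in $\Omega_{2n+1}^{\langle n\rangle}$ is isomorphic to $L_n$. We identify $L_n$ with this image. See [Gi] and [SW, Lemmas 3.4, 3.5]. These computations are independent of the lemma corrected in Section 8.

**(F7)** [BP] There is a homomorphism $\Psi:\Omega^{\mathrm{Spin}}_{2n+2}\to\mathbb Z/2$ which, on a simply connected manifold, is the Arf invariant of a quadratic form on $H^{n+1}(-;\mathbb Z/2)$. Moreover, $\Psi(\eta^2\times Z)$ is the Euler characteristic of $Z$ modulo 2.

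## 3. Mapping tori

For $f\in\Gamma(M,D)$, the mapping torus $M_f$ contains $S^1\times D$. Give $M_f$ the spin structure whose restriction to $S^1\times D$ extends over $D^2\times D$. Then $M_{f\tau}$ is $M_f$ with its other spin structure. In particular $M_\tau=\eta\times M$.

Let $X_f$ be the result of surgery on $S^1\times D\subset M_f$. Composing $f$ with the local diffeomorphism given by $\Sigma$ replaces $X_f$ by $X_f\#\Sigma$. If $f$ acts trivially on $H$, then $X_f$ is $(n-1)$-connected, and the inclusion of $N$ identifies $H_n(X_f)$ with $H$.

**Lemma 3.1** (cf. [K1]). *Let $f$ act trivially on $H$. Suppose $X_f=\partial W$, where $W$ is homotopy equivalent to a wedge of $n$-spheres and $H_n(X_f)\to H_n(W)$ is an isomorphism. Then $f=1$.*

*Proof.* The manifold $X_f$ is the union of two copies of $N\times I$, glued by $f$ on $N\times\{1\}$ and by the identity on the rest of the boundary. Both copies include into $W$ by homotopy equivalences. By the relative $h$-cobordism theorem, the gluing map extends over $N\times I$. So $f$ is pseudoisotopic to the identity rel $\partial N$, and hence isotopic to it by Cerf's theorem [Ce]. ∎

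## 4. The action on the double cover

### A quadratic operation

Let $E$ be the 1-truncation of the spectrum $M\mathrm{Spin}/2$, with spaces $E_k$. It is an $M\mathrm{Spin}$-module with $\pi_0E=\pi_1E=\mathbb Z/2$. Since $\eta$ acts nontrivially, its $k$-invariant is $Sq^2$. In reduced cohomology there is an exact sequence
$$H^{k-1}(X;\mathbb Z/2)\xrightarrow{Sq^2}H^{k+1}(X;\mathbb Z/2)\xrightarrow{j}E^k(X)\xrightarrow{\kappa}H^k(X;\mathbb Z/2)\xrightarrow{Sq^2}H^{k+2}(X;\mathbb Z/2),$$
and multiplication by $\eta$ is $j\kappa$.

Let $T=S^1\times S^1$, with generators $s_1,s_2\in H^1(T)$, projections $p_1,p_2:T\to S^1$ and multiplication $m:T\to S^1$. Stably, $m-p_1-p_2$ is the collapse $T\to S^2$ followed by $\eta$. So for $a\in E^k(X)$ with suspension $\sigma a$,
$$m^*\sigma a=p_1^*\sigma a+p_2^*\sigma a+j(s_1s_2\times\kappa a)\quad\text{in }E^{k+1}(T\wedge X).\tag{1}$$

The operation $Sq^2Sq^n=Sq^{n+2}+Sq^{n+1}Sq^1$ vanishes on integral classes of degree $n+1$. We can therefore choose a pointed map
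$$q:K(\mathbb Z,n+1)\to E_{2n+1}\qquad\text{with }\kappa q=Sq^n .$$
Put $Q=\Omega q:K(\mathbb Z,n)\to E_{2n}$. Then $\kappa Q(x)=x^2 \bmod 2$.

**Lemma 4.1.** $q(y+y')=q(y)+q(y')+j(yy')$.

*Proof.* In the universal example, $q(y+y')-q(y)-q(y')$ comes from $E^{2n+1}$ of $K(\mathbb Z,n+1)\wedge K(\mathbb Z,n+1)$. This group is generated by $j(yy')$. So it suffices to find one example in which $q$ is not additive.

Take $X=\mathbb HP^{n/2}$, a generator $x\in H^n(X)$, and the classes $y=s_1\times x$ and $y'=s_2\times x$. By (1) with $a=Q(x)$, the difference is $j(s_1s_2\times x^2)$. This is nonzero because $Sq^2$ vanishes on $T\wedge X$. ∎

For a closed spin $(2n+1)$-manifold $Y$ and $x\in H^n(Y;\mathbb Z)$, define
$$\psi(Y,x)=\langle Q(x),[Y]\rangle\in\pi_1E=\mathbb Z/2 .$$
This is a bordism invariant of $(Y,x)$, and $\psi(Y,0)=0$. For a closed spin $2n$-manifold $Z$ and $x\in H^n(Z)$,
$$\psi(\eta\times Z,x)=\langle x^2,[Z]\rangle \bmod 2.\tag{2}$$

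For $\beta\in\pi_nSO(n)$, the Thom space $\mathrm{Th}(\beta)$ has cells in dimensions $n$ and $2n+1$. So $E^{2n}(\mathrm{Th}\,\beta)=\mathbb Z/2$, generated by $j$ of the top class. Let $\psi(\beta)\in\mathbb Z/2$ be $Q$ of the Thom class $U$.

**Lemma 4.2.**

(a) *If $x$ is Poincaré dual to an embedded $S^{n+1}\subset Y$ with normal bundle $\beta$, then $\psi(Y,x)=\psi(\beta)$.*

(b) *If $\beta$ is stably trivial, then $\psi(\beta)=0$ if and only if $\beta\oplus\mathbb R$ is trivial.*

*Proof.* The collapse $Y\to\mathrm{Th}(\beta)$ has degree one and pulls $U$ back to $x$. This gives (a).

For (b), note that $\sigma Q(U)=q(\sigma U)$ on $\mathrm{Th}(\beta\oplus\mathbb R)$. If $\beta\oplus\mathbb R$ is trivial, then $\sigma U$ is pulled back from $S^{n+1}$, so $q(\sigma U)=0$. Otherwise $\beta\oplus\mathbb R=TS^{n+1}$, the normal bundle of the diagonal in $S^{n+1}\times S^{n+1}$. The collapse map pulls $\sigma U$ back to $y_1+y_2$, where $y_i$ comes from a generator on the $i$-th factor. By Lemma 4.1, $q(y_1+y_2)=j(y_1y_2)\neq0$. ∎

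### Construction of the action

**Proposition 4.3.** *The action of $\Gamma(M,D)$ on $\Lambda$ lifts to a homomorphism $\Gamma(M,D)\to O(\hat\Lambda,\chi)$. If $f^*x=x$, then*
$$f^*\hat x=z^{\psi(M_f,x)}\hat x,\tag{3}$$
*where $x$ also denotes its unique extension to $M_f$. Local diffeomorphisms act trivially, and $\tau$ acts as $w$.*

*Proof.* Base $M$ at a point of $\partial D$, and let $c:M\to D/\partial D=S^{2n}$ be the collapse. Since $Sq^2$ vanishes in degree one, there is a pointed map $u:\mathbb RP^\infty\to E_1=\Omega^{2n}E_{2n+1}$ inducing an isomorphism on $\pi_1$. Let $\mathcal P$ be the homotopy pullback of
$$\mathrm{Map}_*(M,K(\mathbb Z,n+1))\xrightarrow{\ q\ }\mathcal F:=\mathrm{Map}_*(M,E_{2n+1})\xleftarrow{\ c^*u\ }\mathbb RP^\infty .$$
A homeomorphism $f$ fixing $D$ satisfies $cf=c$. It therefore acts on this diagram by precomposition, trivially on $\mathbb RP^\infty$. So $\Gamma(M,D)$ acts on $\pi_1\mathcal P$ by $f\mapsto(f^{-1})^*$. Local diffeomorphisms act trivially by the Alexander trick.

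*The extension.* The left-hand space has $\pi_1=\Lambda$ and $\pi_2=0$, while $\pi_1\mathcal F=\pi_2\mathcal F=\mathbb Z/2$. We obtain an exact sequence
$$0\to\pi_2\mathcal F\to\pi_1\mathcal P\to\Lambda\times\mathbb Z/2\to\mathbb Z/2,$$
whose last map is $(x,k)\mapsto x\cdot x+k$. Thus $\pi_1\mathcal P$ is a central extension of $\Lambda$ by $\mathbb Z/2$.

*Its commutators.* Lifts of $x,y\in\Lambda$ give a map $S^1\vee S^1\to\mathcal P$. Let $k,l\in\{0,1\}$ be the parities of $x\cdot x$ and $y\cdot y$. The projection to the left-hand space extends over $T$ by the class $s_1\times x+s_2\times y$. The projection to $\mathbb RP^\infty$ extends by $(t_1,t_2)\mapsto t_1^kt_2^l\in S^1=\mathbb RP^1$.

The two resulting maps $T\to\mathcal F$ come with a homotopy on $S^1\vee S^1$. The commutator of the lifts is the obstruction in $\pi_2\mathcal F$ to extending this homotopy over $T$. Since $\mathcal F$ is an infinite loop space and $T$ splits stably, the obstruction is the difference of the two classes in $E^{2n+1}(T\wedge M)$.

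By Lemma 4.1 and (1), each class is the sum of the pullbacks of its restrictions to the two circles and a multiple of $j(\text{top class})$. The multiples are $x\cdot y$ and $kl$ respectively. So the commutator is $z^{x\cdot y+kl}$, and we may identify $\pi_1\mathcal P$ with $\hat\Lambda$.

*Formula (3).* Represent $\hat x$ by a triple $(\xi,\ell,h)$. Here $\xi:M\to K(\mathbb Z,n)$ represents $x$, $\ell$ is a loop in $\mathbb RP^\infty$, and $h$ is a path from $Q\xi$ to $u(\ell)c$ in $\mathrm{Map}_*(M,E_{2n})$. Then $f^*\hat x=(\xi f,\ell,hf)$.

Choose a homotopy $\gamma$ from $\xi$ to $\xi f$. Then $f^*\hat x=z^\delta\hat x$, where $\delta\in\pi_1\mathrm{Map}_*(M,E_{2n})=\mathbb Z/2$ is the loop $h^{-1}*Q\gamma*hf$. The homotopy $\gamma$ defines the extension of $x$ to $M_f$. Also, $c$ extends to $\tilde c:M_f\to S^{2n}$ by $(p,t)\mapsto c(p)$. By the definition of $\delta$,
$$Q(x)=u(\ell)\tilde c+\delta\,j(\text{top class})\quad\text{in }E^{2n}(M_f).$$
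Evaluate on $[M_f]$. The first term gives a multiple of the class of the spin circle $\tilde c^{-1}(\text{point})$, which bounds by our choice of spin structure. So $\psi(M_f,x)=\delta$.

The statement about $\tau$ follows from (2) and (3). ∎

## 5. Surgery

We first describe the normal $n$-type of $M$.

If $\chi$ is odd, let $C=BO\langle n\rangle$. Suppose $\chi$ is even. The $(n+1)$-st Postnikov section of $BO\langle n\rangle$ has a stable $k$-invariant of order at most two. So multiplication by 2 on $K(\mathbb Z,n)$ lifts to this section as an infinite loop map. Let $C$ be the pullback of $BO\langle n\rangle$ along the lift. Then $\pi_nC=2\mathbb Z\subset\pi_nBO$ and $\pi_{n+1}C=0$.

In both cases $\chi$ is a homomorphism $H\to\pi_nC$, and
$$\pi_{n+1}C\ \text{ is generated by }\ \chi(e_1)\eta .\tag{4}$$

The fibre of the infinite loop map $C\to BO$ has no homotopy above degree $n$. Its $n$-th homotopy group is
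$$\Pi=\begin{cases}\mathbb Z/2&\text{if }8\mid n\text{ and }\chi\text{ is even},\\0&\text{otherwise.}\end{cases}$$
So the normal $C$-structures on the oriented manifold $M$ form a nonempty torsor over $H^n(M;\Pi)$, and they are determined by their restrictions to $N$. Fix one, $\theta$. The affine action on this torsor and Proposition 4.3 together give a homomorphism
$$\Phi:\Gamma(M,D)\to H^n(M;\Pi)\rtimes O(\hat\Lambda,\chi),$$
which kills local diffeomorphisms.

Let $\mathcal T\subset\Gamma(M,D)$ be the subgroup acting trivially on $H$ and fixing $\theta$. By (3), $\Phi$ restricts to
$$\rho:\mathcal T\to\operatorname{Hom}(\Lambda,\mathbb Z/2)=H/2H,\qquad\rho(f)(x)=\psi(M_f,x).$$

Let $B$ be the homotopy pullback of $C\to K(\pi_nC,n)\xleftarrow{\chi}K(H,n)$. Define $B_1$ in the same way, with $\mathbb Ze_1$ in place of $H$. Inclusion and projection give maps $B_1\to B\to B_1$ over $C$.

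On a manifold with $H_{n-2}=H_{n-1}=0$, a $B$-structure is a $C$-structure together with a lift to $H$ of the homomorphism $H_n\to\pi_nC$. The structure $(\theta,\mathrm{id}_H)$ gives a map $M\to B$, which is $(n+1)$-connected by (4).

If $\chi$ is odd, then $B_1\to BO\langle n\rangle$ has fibre $K(\mathbb Z/d,n-1)$ with $d$ odd. Hence
$$\Omega_*(B_1)\to\Omega_*^{\langle n\rangle}\ \text{ is a 2-local isomorphism when }\chi\text{ is odd.}\tag{5}$$

If $f$ fixes $\theta$, then $M_f$ has a unique $C$-structure which extends $\theta$ and induces the chosen spin structure. Uniqueness holds because $(M_f,S^1\times D)$ is $(n-1)$-connected and $H^n(M_f;\Pi)\to H^n(M;\Pi)$ is injective. If $f\in\mathcal T$, this structure refines to a $B$-structure, which extends over the trace of the surgery to $X_f$.

The $M$-bundle over a pair of pants shows that $f\mapsto[M_f]$ is a homomorphism $\mathcal T\to\Omega_{2n+1}(B)$. In the same way it is a homomorphism $\Gamma(M,D)\to\Omega^{\langle n\rangle}_{2n+1}$.

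**Proposition 5.1.**

(a) *Suppose $\Sigma\in\Theta_{2n}$ bounds a $B$-manifold. For any $C$-structure on $M$, there is a diffeomorphism $M\to M\#\Sigma$ which preserves it and induces the identity on $H$.*

(b) *The map $\mathcal T\to\Omega_{2n+1}(B)$ is onto, and its kernel is the image of $bP_{2n+2}\subset\Theta_{2n+1}$.*

(c) *If the intersection form is odd, this map is an isomorphism.*

*Proof.* (a) The manifolds $M$ and $M\#\Sigma$ are $B$-bordant. Apply (F3) and the $h$-cobordism theorem.

(b) Given a closed $B$-manifold $Y$ of dimension $2n+1$, apply (F3) to $(M\times I)\sqcup Y$. The resulting $h$-cobordism gives a diffeomorphism preserving the $B$-structure. After an isotopy it is an element $f\in\mathcal T$. Gluing the two ends together gives $[Y]=[M_{f\tau^a}]-[M_{\tau^b}]$, where $a,b\in\{0,1\}$ account for the spin structures. Since $\tau\in\mathcal T$, the map is onto.

The image of $bP_{2n+2}$ clearly lies in the kernel. Conversely, let $X_f$ bound a $B$-manifold $W$. By (F3) we may assume that $W$ is $(n-1)$-connected and that $H_n(X_f)\to H_n(W)$ is an isomorphism. By duality, $H_i(W)=0$ for $i>n+1$, and $H_{n+1}(W)$ is free with a unimodular skew-symmetric intersection form.

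By the Hurewicz theorem, a symplectic basis is represented by spheres. By (4) we may add $e_1\eta$ to them, where necessary, so that $TW$ is stably trivial on each. Using the Whitney trick, embed them with geometric intersections equal to the algebraic ones. A neighbourhood of the spheres, connected up by tubes, is a parallelizable manifold $R$ with homotopy sphere boundary.

Remove $R$ and a tube joining it to $\partial W$. This leaves a manifold $W'\simeq\bigvee^gS^n$ with boundary $X_f\#(-\partial R)$. By Lemma 3.1, $f$ is the local diffeomorphism given by $\partial R\in bP_{2n+2}$.

(c) The group $bP_{2n+2}$ is generated by the Kervaire sphere. By (5), an odd multiple of $\eta^2\times\mathbf P$ is represented by a closed $B$-manifold $Z$, and $\Psi(Z)=1$ by (F7). Run the argument of (b) for $f=1$, starting from the nullbordism $(N\times D^2)\sqcup Z$ of $X_1=\partial(N\times D^2)$.

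Suppose $R$ had Arf invariant zero. Then further surgeries would kill $H_{n+1}(W)$ without changing $H_n(W)$. Gluing in $N\times D^2$ would give a simply connected closed manifold, spin bordant to $Z$, with $H^{n+1}(-;\mathbb Z/2)=0$. This contradicts $\Psi(Z)=1$.

So $\partial R$ is the Kervaire sphere, and its local diffeomorphism equals $f=1$. ∎

## 6. Plumbings

Let $V_k$ be the $D^{n+1}$-bundle over $S^n$ whose total space has $\chi=k$ on the zero section. For $\beta\in\pi_nSO(n)$, let $P(k,\beta)$ be the plumbing of $V_k$ with the $D^n$-bundle over $S^{n+1}$ given by $\beta$. Its boundary is a homotopy $2n$-sphere.

The manifold $P(0,\beta)$ is the sphere bundle $S(\beta\oplus\mathbb R)$ minus a disc. The manifold $P(k,0)$ is $\partial(V_k\times I)$ minus a disc. Both have standard boundary. Put
$$\Sigma_d=\partial P(d,\beta_0)\in\Theta_{2n}.$$

**Lemma 6.1.** *Let $Y$ be an $(n-1)$-connected $(2n+1)$-manifold with homotopy sphere boundary, and let $H_n(Y)\cong H$ be an isomorphism compatible with $\chi$. Then*
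$$Y\cong P(d,\beta_1)\natural P(0,\beta_2)\natural\cdots\natural P(0,\beta_g),$$
*where the $i$-th core $n$-sphere represents $e_i$ and the $i$-th core $(n+1)$-sphere is dual to $x_i$. If $Y$ has a $C$-structure, the $\beta_i$ can be chosen stably trivial.*

*Proof.* By the Hurewicz theorem and (F2), the dual of $x_g$ is represented by an embedded $S^{n+1}$. If $Y$ has a $C$-structure, (4) lets us make its normal bundle stably trivial, by first adding $e_1\eta$ if necessary. By the Whitney trick, $e_g$ is represented by an embedded $S^n$ meeting it transversely in one point. A neighbourhood of the two spheres is $P(\chi(e_g),\beta_g)$.

If $g>1$, this neighbourhood has standard boundary. It therefore splits off a connected summand, and the remaining summand has $H_n=\langle e_1,\dots,e_{g-1}\rangle$. We proceed by induction. If $g=1$, the complement of the neighbourhood is an $h$-cobordism, hence a collar. ∎

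**Lemma 6.2.** *Let $d$ be even.*

(a) *If $\beta$ is stably trivial, then $P(d,\beta)\cong P(d,0)$ when $\psi(\beta)=0$, and $P(d,\beta)\cong P(d,\beta_0)$ when $\psi(\beta)=1$.*

(b) *If $n\in\{4,8\}$, then $\partial P(d,\beta)=\psi(\beta)\,\Sigma_d$ for every $\beta$.*

*Proof.* (a) Let $e$ and $u$ be the core spheres of dimensions $n$ and $n+1$. The bundle $\alpha(e\eta)$ can be computed in $V_d$. Now $V_d$ embeds in $V_{d/2}$ with $e$ representing twice a generator, and there $e\eta=0$. So $\alpha(e\eta)=0$.

By (F2), $\alpha(u+e\eta)=\beta+\partial\eta$. Using $u+e\eta$ in the proof of Lemma 6.1 gives $P(d,\beta)\cong P(d,\beta+\partial\eta)$. Thus $P(d,\beta)$ depends only on $\beta\oplus\mathbb R$. Now apply Lemma 4.2(b).

(b) By (a), we may assume that $n=8$ and that $\beta$ is stably nontrivial. Consider $Y=P(d,\beta)\natural P(1,0)$, with cores $e,u$ and $e',u'$.

The class $v=u'+e\eta$ has $\alpha(v)=0$. So $e'$ and $v$ span a copy of $P(1,0)$. Splitting it off as in Lemma 6.1 leaves a plumbing $P(d,\beta')$ with boundary $\partial Y=\partial P(d,\beta)$.

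The core $(n+1)$-sphere $u''$ of $P(d,\beta')$ is disjoint from $v$ and homologous to $u$. Hence $u''=u+a\,e\eta+b\,e'\eta$ for some $a,b\in\mathbb Z/2$, and
$$0=\lambda(u'',v)=(1+b)\eta .$$
So $b=1$. The bundle $TY$ is stably nontrivial on $u$ and on $e'\eta$, and stably trivial on $e\eta$. Therefore $\beta'$ is stably trivial.

Lemma 4.2(a), applied in the double of $Y$, gives $\psi(\beta')=\psi(\beta)$. The claim now follows from (a). ∎

Call $M$ *exceptional* if $n\in\{4,8\}$ and $d\equiv2\pmod4$.

**Lemma 6.3.** *We have $\Sigma_d\in I(M)$, and $\Sigma_d\ne0$ if $M$ is exceptional. Every element of $I(M)$ bounds a $B$-manifold.*

*Proof.* The manifold $P(d,\beta_0)\simeq S^n\vee S^{n+1}$ has a $B$-structure, because $\beta_0$ is stably trivial. So $\Sigma_d\in I(M)$ by Proposition 5.1(a).

Suppose $M$ is exceptional. Since $d$ is even, there is an $S^n$-bundle $M_0$ over $S^n$ with a section of self-intersection zero on which $\chi=d$. The section and the fibre form a hyperbolic basis, on which $\chi=(d,0)$. Only the identity isometry preserves $\chi$. So (F4) gives a diffeomorphism $M_0\#\Sigma\to M_0$ which is the identity on homology, with $\Sigma$ exotic.

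Use it to glue together two of the three boundary components of $(M_0\times I)\natural(\Sigma\times I)$. Then do surgery on a circle generating the fundamental group. The result is an $(n-1)$-connected manifold with boundary $\Sigma$, with the same $H_n$ and $\chi$ as $M_0$. By Lemmas 6.1 and 6.2(b), $\Sigma$ is a multiple of $\Sigma_d$. So $\Sigma_d\neq0$.

By (F4), the last assertion needs proof only if $M$ is exceptional or has odd form. In the first case $I(M)=\{0,\Sigma_d\}$. In the second case, $\Theta_{2n}\cong\mathbb Z/2$ maps to zero in the torsion-free group $\Omega_{2n}^{\langle n\rangle}$, and hence to zero in $\Omega_{2n}(B_1)$ by (5). ∎

## 7. Proofs of the theorems

**Proposition 7.1.**

(a) *The map $\Gamma(M,D)\to H^n(M;\Pi)\rtimes O(\Lambda,\chi)$ is onto.*

(b) *The image of $\rho$ contains $e_2,\dots,e_g$. If $M$ is not exceptional, then $\rho$ and $\Phi$ are onto.*

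*Proof.* (a) By (F1), a given isometry is induced by a diffeomorphism of $N$. We can compose it with twists $(x,y)\mapsto(x,\beta(x)y)$ of the $n$-handles $D^n\times D^n$, where $\beta\in\pi_nSO(n)$. Such a twist acts trivially on $H$. It changes the $C$-structure on that handle by the image of $\beta$ under the surjection $\pi_nSO(n)\to\pi_nSO\to\Pi$.

So every element of the semidirect product is realised by a diffeomorphism of $N$. This extends to a diffeomorphism $M\#\Sigma\to M$ for some $\Sigma\in I(M)$. Compose with the diffeomorphism $M\to M\#\Sigma$ given by Lemma 6.3 and Proposition 5.1(a), and isotope the result to fix $D$.

(b) Suppose $P(\chi(e_i),\beta_0)$ has standard boundary. Cap it off with a disc, and give it a $B$-structure sending the core $n$-sphere to $e_i$. By Proposition 5.1(b), it is $B$-bordant to some $M_f$ with $f\in\mathcal T$. By Lemma 4.2, $\rho(f)=e_i$.

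This applies to all $i\ge2$. By Lemma 6.3 it also applies to $i=1$ if $I(M)=0$.

By (F4), the only remaining non-exceptional case is that of an odd form. There, by (5), an odd multiple of $\eta\times\mathbf P$ lifts to $\Omega_{2n+1}(B)$. An element $f\in\mathcal T$ realising this lift has $\rho(f)(\chi)=1$ by (2). So $\rho(f)\notin\langle e_2,\dots,e_g\rangle$, and $\rho$ is onto. Together with (a), this shows that $\Phi$ is onto. ∎

Each $BO\langle n\rangle$-manifold $Y$ carries a class $\chi_Y\in H^n(Y)$. Define
$$\omega:\Omega_{2n+1}^{\langle n\rangle}\to\mathbb Z/2,\qquad\omega(Y)=\psi(Y,\chi_Y).$$
This factors through $\bar\Omega$. By (3), $\omega(M_f)$ records the action of $f$ on the lifts of $\chi$. In particular, $\Phi(f)=1$ implies $\omega(M_f)=0$.

**Proposition 7.2.** *Let $\chi$ be odd.*

(a) *The map $\Omega_{2n+1}(B_1)/\Theta_{2n+1}\to\bar\Omega$ is an isomorphism.*

(b) *If $\Phi(f)=1$ and $[M_f]=0$ in $\bar\Omega$, then $f$ is local.*

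*Proof.* For $f\in\mathcal T$, Lemma 6.1 gives
$$X_f\cong X'\,\#\,S(\beta_2\oplus\mathbb R)\,\#\cdots\#\,S(\beta_g\oplus\mathbb R).\tag{6}$$
Here $X'$ minus a disc is $P(d,\beta_1)$, and all the $\beta_i$ are stably trivial. By Lemma 4.2(a), $\psi(\beta_i)=\rho(f)(x_i)$.

(a) Since $B_1$ is a retract of $B$, Proposition 5.1(b) shows that every class in $\Omega_{2n+1}(B_1)$ is represented by some $X_f$. As $B_1$-manifolds, the sphere bundles in (6) bound their disc bundles. So the class modulo $\Theta_{2n+1}$ is determined by $\beta_1$.

Thus the source of the map has at most four elements. By (5) and (F5) its order is even, so it is a 2-group. The target is also a 2-group, and (5) gives the claim.

(b) Here $f\in\mathcal T$ and $\rho(f)=0$. By Lemma 4.2(b), each sphere bundle in (6) is $S^n\times S^{n+1}$, which bounds the $B$-manifold $S^n\times D^{n+2}$. So $[M_f]\in\Omega_{2n+1}(B)$ is the image of $[X']\in\Omega_{2n+1}(B_1)$. By (a), $[X']$ is the class of a homotopy sphere. Proposition 5.1(b) now shows that $f$ is local. ∎

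### Proof of Theorem A

Here $\Pi=0$. By (F5) and (F6), $L_n$ has index two in $\Omega^{\langle n\rangle}_{2n+1}$. By (2), $\omega(\eta\times\mathbf P)=1$. Hence $L_n=\ker\omega$ and
$$\Omega_{2n+1}^{\langle n\rangle}=L_n\oplus\langle\eta\times\mathbf P\rangle .$$
Let $\mathrm{pr}$ be the projection to $L_n$, and consider the homomorphism
$$\Gamma(M,D)\to L_n\times O(\hat\Lambda,\chi),\qquad f\mapsto(\mathrm{pr}[M_f],\Phi(f)).$$
It sends the local diffeomorphism given by $\Sigma$ to $([\Sigma],1)$. Since $\Phi$ is onto by Proposition 7.1, the homomorphism is onto.

Let $f$ lie in its kernel. Then $\omega(M_f)=0$ and $\mathrm{pr}[M_f]=0$, so $[M_f]=0$ in $\Omega_{2n+1}^{\langle n\rangle}$. By Proposition 7.2(b), $f$ is local, given by a sphere $\Sigma$ which vanishes in $\Omega_{2n+1}^{\langle n\rangle}$. As $\Sigma$ has 2-power order, it vanishes in $\Omega_{2n+1}(B_1)$ by (5), and hence in $\Omega_{2n+1}(B)$. So $f=1$ by Proposition 5.1(c).

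It remains to find the image of $\tau$, which is $(\mathrm{pr}(\eta\times M),w)$. Let $Y_0$ be an almost parallelizable 8-manifold with $\hat A=1$ if $n=4$, and the square of such a manifold if $n=8$.

The kernel of $\hat A$ on $\Omega_{2n}^{\langle n\rangle}\cong\mathbb Z^2$ is infinite cyclic. It contains $\mathbf P$, which has signature one and therefore generates it. Hence $[M]-\hat A(M)[Y_0]$ is a multiple of $[\mathbf P]$. It follows that
$$\mathrm{pr}(\eta\times M)=\hat A(M)\mu,\qquad\text{where }\mu=\mathrm{pr}(\eta\times Y_0).$$
The $KO$-valued index is nonzero on $\eta\times Y_0$ and zero on $\eta\times\mathbf P$, so $\mu\ne0$. ∎

### Proof of Theorem B

**Case 1: $\chi$ is odd.** Then $n>8$ and $\Pi=0$. By Proposition 7.1, $\Phi$ is onto, and so $\omega:\bar\Omega\to\mathbb Z/2$ is onto. By (F5), its kernel $K$ is a direct summand, equal to $0$ if $n\equiv4\pmod 8$ and to $\mathbb Z/2$ if $8\mid n$.

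Choose a retraction $\mathrm{pr}:\bar\Omega\to K$, and consider
$$f\mapsto(\mathrm{pr}[M_f],\Phi(f))\in K\times O(\hat\Lambda,\chi).$$
By Proposition 7.2(b), its kernel consists exactly of the local diffeomorphisms.

By Proposition 7.2(a), an element $k\in K$ lifts to $\Omega_{2n+1}(B_1)$. Its image in $\Omega_{2n+1}(B)$ is realised by some $f\in\mathcal T$. Then $\rho(f)(x_i)=0$ for $i\ge2$, and $\rho(f)(\chi)=\omega(k)=0$. As $d$ is odd, $\rho(f)=0$. So $f\mapsto(k,1)$, and the map is onto.

**Case 2: $\chi$ is even.** We show that the kernel of $\Phi$ consists of local diffeomorphisms and that its image is $H^n(M;\Pi)\rtimes G$.

Let $\Phi(f)=1$. By Lemmas 6.1, 4.2(a) and 6.2(a), $X_f$ minus a disc is the boundary connected sum of the $P(\chi(e_i),0)$. So for some $\Sigma\in\Theta_{2n+1}$, the manifold $X_f\#\Sigma$ is the boundary of $\natural_i\,(V_{\chi(e_i)}\times I)$. By Lemma 3.1, $f$ is local.

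If $M$ is not exceptional, then $\Phi$ is onto by Proposition 7.1. In this case $G=O(\hat\Lambda,\chi)$. Indeed, if $\chi/2=2y$, every element of $O(\hat\Lambda,\chi)$ fixes $\hat y^2$.

Let $M$ be exceptional. Since $d/2$ is odd, the action of $f$ on the lifts of $\chi/2$ is given by the character $\varepsilon(f)=\psi(M_f,x_1)$. We claim that $\varepsilon=0$.

First let $f$ act trivially on $H$. Apply Lemma 6.1 to $X_f$ minus a disc. Its boundary is standard, so $\partial P(d,\beta_1)=0$. By Lemmas 6.2(b) and 6.3, $\varepsilon(f)=\psi(\beta_1)=0$.

For general $f$, Proposition 7.1(a) lets us multiply by a homologically trivial element, and so assume that $f$ fixes $\theta$. Since $f$ fixes $x_1$, the mapping torus $M_f$ then has a $B_1$-structure. The image of its class in $\Omega_{2n+1}(B)$ is $[M_{f'}]$ for some $f'\in\mathcal T$. By bordism invariance, $\varepsilon(f)=\varepsilon(f')=0$.

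Thus the image of $\Phi$ lies in $H^n(M;\Pi)\rtimes G$. The kernel of $G\to O(\Lambda,\chi)$ is spanned by $e_2,\dots,e_g$, so Proposition 7.1 gives equality.

Finally, $\tau\in\mathcal T$, and $w=1$ for an even form. So $\Phi(\tau)=1$, and $\tau$ is local in the first two cases of the theorem. ∎

## 8. The corollaries and the Cayley plane

**Proof of Corollary 1.** If $g=1$, then $\chi\ne0$ forces $O(\Lambda,\chi)=1$. So $O(\hat\Lambda,\chi)=\{1,w\}$, and Theorem A gives $\Gamma(M)\cong L_n$.

For $\#^g\mathbf P$ we have $\hat A=0$, and $\Lambda$ is the standard lattice $\mathbb Z^g$ with $\chi=(1,\dots,1)$. So $O(\Lambda,\chi)=S_g$. Lifts of distinct standard basis vectors have commutator $z$, so permuting a chosen set of lifts defines automorphisms of $\hat\Lambda$. Thus $O(\hat\Lambda,\chi)=(\mathbb Z/2)^g\rtimes S_g$, and $w$ generates $\Delta$. ∎

**Proof of Corollary 2.** By Theorem B it suffices to show that $O(\hat\Lambda,0)\to O(\Lambda)$ has no section. Let $a_i,b_i$, $i=1,2,3$, be orthogonal hyperbolic pairs in $\Lambda$, and put
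$$r_1=a_1+b_1,\quad r_2=a_2+b_2,\quad r_3=a_3-b_3,\quad r_4=(a_1-b_1)+(a_2-b_2)+(a_3+b_3).$$
These vectors are pairwise orthogonal and have square $\pm2$. Their sum is $2v$, where $v=a_1+a_2+a_3$. A section would lift the reflections in the $r_i$ to commuting involutions $\hat s_1,\dots,\hat s_4$.

For $i\ge2$, choose $x\in\{a_2,a_3\}$ with $x\cdot r_i=\pm1$. Then $\hat s_i(\hat x)\hat x^{-1}$ lifts $\pm r_i$. It is fixed by $\hat s_1$, because $\hat s_1$ commutes with $\hat s_i$ and sends $\hat x$ to $\hat x$ or $z\hat x$. So $\hat s_1$ fixes the lifts of $r_2+r_3+r_4=2v-r_1$.

On the other hand, $v\cdot r_1=1$, so $\hat s_1\hat v=\hat v\hat r$ for some lift $\hat r$ of $-r_1$. Since $\hat s_1^2=1$, we have $\hat s_1\hat r=\hat r^{-1}$. Therefore
$$\hat s_1(\hat v^2\hat r)=\hat v\hat r\hat v=z\,\hat v^2\hat r .$$
But $\hat v^2\hat r$ lifts $2v-r_1$, a contradiction. ∎

**The discrepancy with [SW].** The extra factor $\mathbb Z/2$ in [SW, Theorem 1.3] comes from [SW, Lemma 2.1]. For $g=1$, the manifold $N$ is the disc bundle of a vector bundle $\xi$ over $S^n$. That lemma asserts that $\pi_0\mathrm{Aut}(\xi)\to\pi_0\mathrm{Diff}(N)$ is an isomorphism. For $n=8$ its proof deduces from homology that the track of an isotopy of $S^8$ is homotopically trivial. This overlooks $\pi_9(S^8)=\mathbb Z/2$.

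The map is in fact not injective for $\mathbb OP^2$. The connected group $\mathrm{Spin}(9)$ acts on $N=\mathrm{Spin}(9)\times_{\mathrm{Spin}(8)}D^8$, and its nontrivial central element acts as $-\mathrm{id}_\xi$. So $-\mathrm{id}_\xi$ is isotopic to the identity as a diffeomorphism.

It is not homotopic to the identity through bundle automorphisms. Its mapping torus is the bundle $\xi\otimes\ell$ over $S^8\times S^1$, where $\ell$ is the Möbius line bundle. Since $\xi-8$ generates $\widetilde{KO}(S^8)$, the class
$$\xi\otimes\ell-\xi=(\xi-8)(\ell-1)$$
is the nonzero element of the summand $\widetilde{KO}(S^9)$ of $KO(S^8\times S^1)$.
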